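# Exact Free Energy of Step Networks on Vicinal Reconstructed Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Missing-row (110) surfaces that are miscut along the rows carry two families of steps, which cross in a fish-skin pattern. The free energy of this network is calculated exactly in a lattice model in which every step fluctuates and the energy of a crossing depends on its length. The result holds at every miscut for a range of attractive and repulsive interactions, and it determines the crossing angle. For weak interactions the network, which low-density theory finds unstable, is proved to become stable above a threshold miscut. It is also shown that straight crossing steps have no interaction in linear elasticity.

## 1 Introduction

On Au(110) and Pt(110), a miscut along the missing rows is carried by two interpenetrating arrays of inclined steps [1,2]. The reason is chirality. When only $(3\times1)$ steps occur, a step cannot turn back along the rows, so it can gain entropy only by leaning to one side. Steps of the same kind avoid each other. Opposite steps cross, and at a crossing they may run together as a short Ising wall.

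Vilfan [3] estimated the free energy of this pattern and the crossing angle. He placed the vertices on a regular lattice, added the elastic energy of straight steps, and neglected the vertex energy when minimizing. Carlon and van Beijeren [4,5] obtained the network free energy to second order in the step density, with the crossing free energy as an input. Their expression is never convex, so the network should facet. For attractive crossings they described two scenarios, complete condensation or restabilization at a finite density, and studied them in mean-field theory for a related model of ionic crystals.

Exact results exist for neighbouring problems. Popkov and Peschel [6], following Ref. [7], solved two families of lines in which every crossing has the same weight. That weight only renormalizes the link fugacities, and the reduction fails if the energy depends on the length of the contact. Bethe ansatz solutions of coupled ice-type layers go back to Bariev [8], and coupled tilings with a Yang–Baxter structure are studied in Ref. [9]. The solvability of such couplings is therefore not new. I know of no calculation of the finite-density free energy of crossing steps with a length-dependent contact energy.

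This paper gives that calculation. Section 2 defines the model, and Section 3 re-examines the elastic energy. Section 4 derives the free energy, without assumptions on the Bethe roots. Section 5 treats the crossing angle and the stability, and Section 6 turns to Au and Pt.

## 2 Step Energetics

Energies are measured in units of $k_BT$. The missing rows run along $y$. As in Ref. [3], the length units are the lattice constant $a_0$ along $x$ and $a_0/\sqrt2$ along $y$.

The sites are $(x,y)$ with $x\in\mathbb Z$ and $y\in\mathbb Z+x/2$. An up step (kind 1) is a path of links $(0,1)$ and $(1,\frac12)$. A down step (kind 2) is a path of links $(0,1)$ and $(-1,\frac12)$. Steps of the same kind share no site. A vertical link costs $\epsilon>0$ and a slanted link costs $V$.

Opposite steps meet within one column, where they share $N'\ge0$ vertical links. Such a crossing costs

$$W=w+uN',\qquad u=\eta-2\epsilon, \tag{1}$$

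where $\eta$ is the Ising wall energy per link and $w$ is a core energy. The vertex energy of Ref. [3] is the case $w=0$.

A segment with $M$ slanted and $N$ vertical links has energy $MV+N\epsilon$ and $\binom{M+N}{M}$ configurations, exactly as in Ref. [3]. The geometry differs in that neighbouring columns are staggered by half a spacing. This prevents overlaps of steps along $x$, and the solution below relies on it.

The surface has period $L$ along $y$ and is crossed by $n_c$ steps of kind $c$, with $n_c/L\to\rho_c\in(0,1)$. The free energy per site is

$$f(\rho_1,\rho_2)=-\lim_{L\to\infty}L^{-1}\ln\Lambda_L,$$

where $\Lambda_L$ is the largest eigenvalue of the column-to-column transfer matrix. A miscut $\theta$ along the rows corresponds to $\rho_1=\rho_2=\rho=\tan\theta$. The directions of the steps are not constrained.

## 3 Elastic Interaction of Crossing Steps

A straight step exerts a force density whose integral across the step vanishes [10]. Let step 1 lie along $y'$, with a force density $\vec F_1(x')$ spread over a finite core. Let step 2 cross it at an angle $0<\phi<\pi$. The displacement $\vec u_2$ caused by step 2 depends only on $r=x'\cos\phi+y'\sin\phi$. It is bounded and decays as $1/r$.

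The interaction energy of the stretch $|y'|<R$ is

$$E_{12}(R)=-\frac1{\sin\phi}\int dx'\,\vec F_1(x')\cdot\int_{x'\cos\phi-R\sin\phi}^{x'\cos\phi+R\sin\phi}\vec u_2(r)\,dr .$$

The value of the inner integral at $x'=0$ contributes nothing, because $\int\vec F_1=0$. The remainder comes from two intervals of length $|x'\cos\phi|$ near $r=\pm R\sin\phi$, and is $O(1/R)$. Hence

$$E_{12}(\infty)=0 \tag{2}$$

for every angle and every core profile.

In Ref. [3] the region $|r|>a_0$ was kept, while the region $|r|<a_0$ was put into $W$ and then neglected. By (2), the two parts cancel. The resulting cross term, which dominates the estimates there when the local stretch is large, is an effect of the cutoff. For straight steps only a core energy remains, which I represent by (1).

Parallel steps do repel elastically. In the straight-step approximation this contributes at third order in the density [3,5]. It is not included in the model solved here.

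## 4 The Free Energy Density

Put $q=e^{-u}$, $\rho_*=\max(\rho_1,\rho_2)$, $\epsilon_*=\epsilon+\min(w\rho_1,w\rho_2)$ and

$$\chi(s)=w+\ln\frac{1-qe^{-s}}{1-e^{-s}} .$$

**Theorem.** *Assume one of the following conditions:*

- (A) $-\epsilon_*<u\le0$;
- (B) $u\ge0$ and $\epsilon_*>\rho_*\ln\frac{2}{1+q}$;
- (C) $u<0$ and $\epsilon_*>\kappa+\rho_*\ln\frac{1-e^{-2\kappa}}{1-qe^{-2\kappa}}$ for some $\kappa>|u|/2$.

*Then iteration of*

$$\begin{aligned}\alpha(k)&=\epsilon+ik+\int_{-\pi\rho_2}^{\pi\rho_2}\frac{dk'}{2\pi}\,\chi\big(\alpha(k)+\gamma(k')\big),\\ \gamma(k')&=\epsilon+ik'+\int_{-\pi\rho_1}^{\pi\rho_1}\frac{dk}{2\pi}\,\chi\big(\alpha(k)+\gamma(k')\big),\end{aligned}\tag{3}$$

*started from $\alpha=\epsilon+w\rho_2+ik$ and $\gamma=\epsilon+w\rho_1+ik'$, converges geometrically. The free energy exists and equals*

$$f=V(\rho_1+\rho_2)+\int\frac{dk}{2\pi}\ln(1-e^{-\alpha})+\int\frac{dk'}{2\pi}\ln(1-e^{-\gamma})+\iint\frac{dk\,dk'}{4\pi^2}\,\chi(\alpha+\gamma),\tag{4}$$

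*with the same ranges of integration. This expression is real analytic in all parameters, up to and including $\rho_c=0$ and $1$.*

For $w=0$, conditions (A) and (B) cover **every miscut when $\epsilon<\eta\le4\epsilon$**, since $\ln\frac2{1+q}<u/2$ for $u>0$. At small enough miscut, (B) and (C) cover every $\eta>0$. The rest of this Section proves the theorem.

### 4.1 The transfer matrix

Shear the lattice by $y\to y+x/2$ and follow all steps from left to right. An up step enters a column at $s_k$, climbs to $s_k'\in[s_k,s_{k+1})$, and enters the next column at $s_k'+1$. A down step enters at $t_j$, descends to $t_j'\in(t_{j-1},t_j]$, and enters the next column at $t_j'$. Labels are extended periodically, so that $s_{k+n_1}=s_k+L$.

The core energy is removed as in Refs. [6,7]. Step $k$ meets the translate of step $j$ by $pL$ if and only if $s_k-t_j\le pL<s_k'+1-t_j'$. The number of crossings in a column is therefore the increase of $\sum_{k,j}\lceil(s_k-t_j)/L\rceil$.

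Write $\lceil r/L\rceil$ as $r/L$ plus a periodic function of $r$. The periodic part gives a similarity transformation. The linear part adds an energy $wn_1n_2/L$ per column and changes the vertical link weights to

$$z_c=e^{-\epsilon_c},\qquad \epsilon_1=\epsilon+wn_2/L,\qquad\epsilon_2=\epsilon+wn_1/L .$$

I set aside this constant and $V(n_1+n_2)$ until Section 4.4.

Describe the down steps by their *holes* $h_1<\dots<h_H$, the $H=L-n_2$ heights at which none enters. When a step descends from $t$ to $t'$, the holes at $t',\dots,t-1$ move up by one. Thus hole $j$ moves by $\delta_j\in\{0,1\}$, and the only constraint is that the final positions be distinct. The link $(h_j,h_j+1)$ carries a down step exactly when $\delta_j=1$. With $n=n_1$,

$$(T\psi)(s,h)=\sum_{s',\delta}\ \prod_{j=1}^Hz_2^{\delta_j}\prod_{k=1}^nP(s_k,s_k')\;\psi(s'+1,h+\delta),$$

$$P(s,y)=z_1^{\,y-s}\,q^{\#\{j:\ \delta_j=1,\ s\le h_j<y\}} .$$

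The matrix $T$ is primitive. Its nonzero entries are the same as at $q=1$. There it is a tensor product of two irreducible matrices with positive diagonals, multiplied by a translation that commutes with it. Its largest eigenvalue is therefore simple and is real analytic in $u$.

### 4.2 Eigenvectors

Take nonzero numbers $a_1,\dots,a_n$ and $b_1,\dots,b_H$ in the unit disc, with $qa_ib_j\ne1$. Define

$$A_i=\frac{a_i}{z_1},\qquad B_j=-\frac{b_j}{z_2},\qquad S_{ij}=\frac{1-a_ib_j}{1-qa_ib_j},\qquad g_i(y;h)=A_i^{\,y}\prod_jS_{ij}^{\lceil(y-h_j)/L\rceil}.$$

Let $\psi(s,h)$ be the antisymmetrization, over permutations of $b_1,\dots,b_H$, of

$$\prod_jB_j^{h_j}\ \det\big[g_i(s_k;h)\big]_{k,i=1}^n. \tag{5}$$

It is antisymmetric in the $s_k$ and in the $h_j$. Impose the Bethe equations

$$A_i^L\prod_jS_{ij}=(-1)^{n-1},\qquad B_j^L\prod_iS_{ij}^{-1}=(-1)^{H-1}. \tag{6}$$

Then $\psi$ is invariant under cyclic relabelling of either set of coordinates, so it is a function of configurations on the ring. It vanishes when two holes coincide modulo $L$. The sum over $\delta$ in $T\psi$ may therefore run over all of $\{0,1\}^H$.

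Apply this unrestricted sum to the single term (5). The sum over $\delta$ becomes $\prod_jB_j^{h_j}(1-b_j)$ times a formal average $\langle\cdot\rangle$. In this average the $\delta_j$ are independent, with weights $1/(1-b_j)$ for $0$ and $-b_j/(1-b_j)$ for $1$. The sums over $s_k'$ can be taken inside the determinant, whose entries become

$$R_{ki}=\sum_{s_k\le y<s_{k+1}}P(s_k,y)\,g_i(y+1;h+\delta).$$

Now $g_i(y+1;h+\delta)=A_ig_i(y;h)$, except that there is an extra factor $S_{ij}$ when $y\equiv h_j \pmod L$ and $\delta_j=0$. Row $k$ thus involves only the holes in $[s_k,s_{k+1})$. Different rows involve different holes, so the average can be taken row by row.

At a height $y$ with no hole, put $\omega(y)=z_1$ and $c_i(y)=1$. At $y\equiv h_j$, put

$$\omega(y)=z_1\frac{1-qb_j}{1-b_j},\qquad c_i(y)=\frac{S_{ij}-b_j}{1-b_j}.$$

Suppressing the argument $h$, we have

$$\langle R_{ki}\rangle=A_i\sum_{s_k\le y<s_{k+1}}c_i(y)\,g_i(y)\prod_{s_k\le y'<y}\omega(y').$$

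The key identity is

$$(1-a_i)\,c_i(y)\,g_i(y)=g_i(y)-\omega(y)\,g_i(y+1).$$

Away from the holes it follows from $g_i(y+1)=A_ig_i(y)$. At a hole, $g_i(y+1)=A_iS_{ij}g_i(y)$, and the identity reduces to $S_{ij}(1-qa_ib_j)=1-a_ib_j$, which is the definition of $S_{ij}$. The sum telescopes:

$$\langle R_{ki}\rangle=\frac{A_i}{1-a_i}\big[g_i(s_k)-\Omega_k\,g_i(s_{k+1})\big],\qquad\Omega_k=\prod_{s_k\le y<s_{k+1}}\omega(y).$$

By (6), $g_i(s_{n+1})=(-1)^{n-1}g_i(s_1)$. The matrix in square brackets is therefore $[g_i(s_k)]$ multiplied by a cyclic bidiagonal matrix of determinant $1+(-1)^n\prod_k\Omega_k$. The term (5) is reproduced with the factor

$$\Lambda=\prod_i\frac{A_i}{1-a_i}\ \Big[\prod_j(1-b_j)+(-1)^nz_1^L\prod_j(1-qb_j)\Big]. \tag{7}$$

This factor is symmetric in the $b_j$, so $T\psi=\Lambda\psi$.

### 4.3 Construction of the roots

I use the Earle–Hamilton theorem [11]. Let $\mathcal D$ be a bounded convex open set in a complex Banach space. Suppose that a holomorphic map sends $\mathcal D$ into itself, with its image a positive distance from the boundary. Then the map has a unique fixed point. The iterates converge to it geometrically, with bounds that depend only on this distance and on the diameter of $\mathcal D$. Because these bounds are uniform, the fixed point depends holomorphically on holomorphic parameters, and continuously on the map in the uniform norm.

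In cases (A), (B) and (C), respectively, let

$$d=\frac{|u|}2,\qquad d=\rho_*\ln\frac2{1+q},\qquad d=\rho_*\ln\frac{1-e^{-2\kappa}}{1-qe^{-2\kappa}} .$$

In each case there are $\kappa>\frac12\max(0,-u)$ and $\nu>0$ with $\kappa+d+2\nu<\epsilon_*$.

Let $\mathcal D$ consist of the pairs $(D_1,D_2)$ of bounded holomorphic functions on $|\zeta|<e^\nu$ with $\inf\operatorname{Re}D_c>-d-\nu$ and $\sup|D_c|<R_0$. Define

$$a(\zeta)=z_1\zeta e^{-D_1(\zeta)},\qquad b(\zeta)=z_2\zeta e^{-D_2(\zeta)},\qquad X(\zeta,\zeta')=\ln\frac{1-q\,a(\zeta)b(\zeta')}{1-a(\zeta)b(\zeta')} .$$

For large $L$, and in the limit, $|a|,|b|<e^{-\kappa}$. Hence $|ab|<e^{-2\kappa}<\min(1,1/q)$. So $X$ is holomorphic and has a bound that does not involve $R_0$. Choose $R_0$ larger than this bound plus one. Since $X$ vanishes at $\zeta=0$ and at $\zeta'=0$, **its mean over the unit circle in either variable is zero**.

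Define a map $\Phi$, using the limiting values of $z_1,z_2$, by

$$D_1^{\rm new}(\zeta)=\int_{-\pi\rho_2}^{\pi\rho_2}\frac{dk'}{2\pi}X(\zeta,e^{-ik'}),\qquad D_2^{\rm new}(\zeta)=\int_{-\pi\rho_1}^{\pi\rho_1}\frac{dk}{2\pi}X(e^{-ik},\zeta).$$

With $\alpha=\epsilon_1+ik+D_1(e^{-ik})$ and $\gamma=\epsilon_2+ik'+D_2(e^{-ik'})$, this is the iteration (3).

I claim that $\operatorname{Re}D_c^{\rm new}\ge-d$. The function $(1-qt)/(1-t)$ maps $|t|\le\tau=e^{-2\kappa}$ onto a disc whose real diameter has endpoints $(1\mp q\tau)/(1\mp\tau)$. For $q\le1$ this gives $\operatorname{Re}X\ge\ln\frac{1+q}2$, which settles (B). For $q>1$ it gives $\operatorname{Re}X\ge\ln\frac{1-q\tau}{1-\tau}$, which settles (C).

For (A), use

$$|1-qt|^2-q|1-t|^2=(1-q)(1-q|t|^2). \tag{8}$$

It shows that $\operatorname{Re}X\le|u|/2$. By the zero-mean property, the integral over an arc is minus the integral over the complementary arc. Its real part is therefore at least $-|u|/2$, whatever the length of the arc. This is why (A) puts no restriction on the densities.

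Thus $\Phi$ maps $\mathcal D$ strictly inside itself, and (3) converges. The strict inclusion survives small complex changes of $\epsilon,u,w,\rho_1,\rho_2$, also at $\rho_c=0,1$. This proves the analyticity.

For finite $L$, put $k_i=\pi(2i-n-1)/L$ and $k_j'=\pi(n_2+2j-1)/L$, and define $\Phi_L$ by

$$D_1^{\rm new}(\zeta)=-\frac1L\sum_{j=1}^HX(\zeta,e^{-ik_j'}),\qquad D_2^{\rm new}(\zeta)=\frac1L\sum_{i=1}^nX(e^{-ik_i},\zeta).$$

These are midpoint sums over the complement of the arc $|k'|<\pi n_2/L$ and over the arc $|k|<\pi n/L$. Cauchy's estimate bounds the derivatives of $X$ on the unit circle. Together with the zero-mean property, this gives $\Phi_L\to\Phi$ uniformly on $\mathcal D$.

For large $L$, therefore, $\Phi_L$ has a fixed point, and it tends to that of $\Phi$. Since $S=e^{-X}$, the numbers $a_i=a(e^{-ik_i})$ and $b_j=b(e^{-ik_j'})$ solve (6).

### 4.4 The largest eigenvalue and its limit

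Keep $z_1,z_2$ fixed and vary the coupling from $0$ to $u$. All the bounds above hold uniformly on this interval. For each large $L$, the roots and the expression (7) are therefore analytic along it.

At zero coupling $D_1=D_2=0$. Then $\psi$ is a product of two Vandermonde determinants, a nonzero multiple of

$$\prod_{k<l}\sin\frac{\pi(s_l-s_k)}L\ \prod_{j<l}\sin\frac{\pi(h_l-h_j)}L>0 .$$

So (7) is the largest eigenvalue at zero coupling. Near zero coupling, $\psi$ stays nonzero and the largest eigenvalue stays simple, so the equality persists. Both sides are analytic, and hence they agree on the whole interval. Continuation from a solvable point is a standard way to identify a Bethe state; see Ref. [12].

The ratio of the second term in the bracket of (7) to the first has modulus $z_1^L\prod_j|(1-qb_j)/(1-b_j)|$. It is exponentially small in both cases:

- For $u<0$ we have $q|b_j|^2<1$, and (8) bounds the ratio by $e^{-L(\epsilon_1-|u|/2)}$.
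- For $u\ge0$, the function $\ln[(1-qb)/(1-b)]$ has zero mean on the circle and real part at least $\ln\frac{1+q}2$. The ratio is then at most $e^{-L(\epsilon_1-d+o(1))}$.

The function $\ln(1-b(\zeta))$ also has zero mean. Consequently

$$\frac1L\sum_j\ln(1-b_j)\to-\int_{-\pi\rho_2}^{\pi\rho_2}\frac{dk'}{2\pi}\ln(1-e^{-\gamma}).$$

The remaining factors of (7) give

$$\frac1L\sum_i\ln(1-a_i)\to\int\frac{dk}{2\pi}\ln(1-e^{-\alpha}),\qquad \frac1L\sum_i\ln A_i\to-\iint\frac{dk\,dk'}{4\pi^2}X .$$

These integrals are real, because $\alpha(-k)=\overline{\alpha(k)}$ and $\gamma(-k')=\overline{\gamma(k')}$. Restoring $V(\rho_1+\rho_2)+w\rho_1\rho_2$ gives (4). ∎

## 5 Crossing Angle and Stability

### 5.1 The crossing angle

The finite-$L$ free energies are concave in $(\epsilon,u,w)$, so their derivatives converge to those of $f$. At $\rho_1=\rho_2=\rho=\tan\theta$, the ratio $\xi=M/N$ of slanted to vertical links, the crossing angle $\phi$ and the mean wall length per crossing are

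$$\xi=\frac{2\rho}{\partial_\epsilon f},\qquad\tan\frac\phi2=\frac{\sqrt2\,\xi}{1+\xi/2},\qquad\langle N'\rangle=\frac{\partial_uf}{\partial_wf}. \tag{9}$$

Here $\epsilon,u,w$ are the independent variables. The factor $1+\xi/2$ comes from the staggering of the columns. Equations (3), (4) and (9) give the pattern exactly, throughout the range of the theorem.

For small miscut, let

$$\chi_0=\chi(2\epsilon)=w+\ln\frac{1-e^{-\eta}}{1-e^{-2\epsilon}},\qquad\chi_1=\chi'(2\epsilon)=\frac1{e^\eta-1}-\frac1{e^{2\epsilon}-1}.$$

Two iterations of (3) give

$$\alpha=\epsilon+ik+\rho_2\chi_0+\rho_2\chi_1\,[\,ik+(\rho_1+\rho_2)\chi_0\,]+O(\rho_*^3),$$

and similarly for $\gamma$. The double integral in (4) equals both $\int(\alpha-\epsilon)\,dk/2\pi$ and $\int(\gamma-\epsilon)\,dk'/2\pi$. Sharing it equally turns the two logarithms into $\ln[2\sinh(\alpha/2)]-\epsilon/2$ and its analogue for $\gamma$. Taylor expansion then yields

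$$f=\mu_0(\rho_1+\rho_2)+B\rho_1\rho_2+C(\rho_1^3+\rho_2^3)+E\rho_1\rho_2(\rho_1+\rho_2)+O(\rho_*^4), \tag{10}$$

where

$$\mu_0=V+\ln(1-e^{-\epsilon}),\qquad B=\chi_0\coth\frac\epsilon2,$$

$$C=\frac{\pi^2}{24\sinh^2(\epsilon/2)},\qquad E=\chi_0\chi_1\coth\frac\epsilon2-\frac{\chi_0^2}{8\sinh^2(\epsilon/2)} .$$

The first term is the small-miscut limit of Ref. [3]. The second has the form found in Refs. [4,5], and it identifies their crossing free energy as $\chi_0$. The third is the steric repulsion of like steps. The fourth describes correlations between crossings.

From (9) and (10), $\langle N'\rangle\to1/(e^\eta-1)$ as $\theta\to0$, and

$$\xi=(e^\epsilon-1)\Big\{1+\Big[\frac{\chi_0}{1-e^{-\epsilon}}-(e^\epsilon+1)\chi_1\Big]\tan\theta+O(\theta^2)\Big\}. \tag{11}$$

The leading term is Vilfan's zero-miscut value of $\xi$.

### 5.2 Stability against faceting

Call the network *stable* if no mixture of macroscopic facets of the model, with the same mean orientation, has a lower free energy. Equal amounts of a facet $(\rho_1,\rho_2)$ and its mirror image have no net tilt along $x$. Stability therefore means that the tangent plane of $f$ at $(\rho,\rho)$ lies nowhere above $f$ on the square $0\le\rho_c\le1$.

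**Proposition.** *Fix $\epsilon>0$.*

1. *If $\eta>0$ and $\chi_0\ne0$, the network is unstable at all sufficiently small miscuts.*
2. *There is a constant $K$ such that, for small $\lambda=|u|+|w|$, the network is stable whenever $K\lambda\le\tan\theta\le\frac12$.*
3. *Let $w=0$, let $u<0$ be small, and let $\tan\theta\le\frac12$. Then the network is stable exactly when $\theta\ge\theta_c$, where*

$$\tan\theta_c=\frac3{2\pi^2}e^{-\epsilon}|u|+O(u^2). \tag{12}$$

*For $\theta<\theta_c$ it separates into the flat (110) face and the network with miscut $\theta_c$.*

*Proof.* (1) By (10), the determinant of the Hessian tends to $-B^2<0$. This confirms the prediction of Refs. [4,5] within the model.

(2) At $\lambda=0$ the free energy is $f_0=G(\rho_1)+G(\rho_2)$, with

$$G''(r)=\frac{\pi\sin\pi r}{2(\cosh\epsilon-\cos\pi r)}\ge c\,r(1-r).$$

Here and below, $c$ denotes positive constants that depend only on $\epsilon$. For $\rho\le\frac12$, the first half of the segment from $\rho$ to any $r\in[0,1]$ lies in $[\rho/2,3/4]$. By Taylor's formula, $f_0$ exceeds its tangent plane by at least $c\rho[(\rho_1-\rho)^2+(\rho_2-\rho)^2]$.

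By the theorem, the second derivatives of $f-f_0$ are $O(\lambda)$ on the whole closed square. They cannot overcome this bound when $\rho\ge K\lambda$ with $K$ large.

(3) It remains to treat $\rho\le K\lambda$. Put $F=f-\mu_0(\rho_1+\rho_2)$. The slope of $F$ at $(\rho,\rho)$ is $O(\lambda^2)$. The difference $f-f_0$ is analytic and vanishes when $\lambda$, $\rho_1$ or $\rho_2$ does. Hence $F\ge c\rho_*^3-O(\lambda\rho_*^2)$ on the square. The minimum of $F$ minus its tangent plane is therefore attained where $\rho_*\le K'\lambda$, for some constant $K'>K$.

In that region, (10) gives, together with its derivatives,

$$\lambda^{-3}F(\lambda r_1,\lambda r_2)=-\frac{r_1r_2}{(e^\epsilon-1)^2}+C(r_1^3+r_2^3)+O(\lambda).$$

This function is symmetric, and it is strictly convex along the lines $r_1+r_2=\text{const}$. Only points on the diagonal can therefore compete.

Its restriction $p(r)$ to the diagonal has $p(0)=p'(0)=0$ and $p'''>0$. The quotient $[p(s)-p(r)-p'(r)(s-r)]/(s-r)^2$ thus increases with $s$. So the tangent at $r$ lies below $p$ if and only if it does so at $s=0$, that is, if and only if

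$$\frac{rp'(r)-p(r)}{r^2}=-\frac1{(e^\epsilon-1)^2}+4Cr+O(\lambda)\ge0 .$$

The left side is increasing, and its zero gives (12). At that zero the tangent passes through the origin, which is the flat face. ∎

For weak attraction the model therefore follows the second scenario of Ref. [5].

## 6 Application to Au(110) and Pt(110)

The step energies adopted in Ref. [3] give $\epsilon=0.072$ for Au and $\epsilon=0.092$ for Pt at room temperature. The contact interaction is less well known. Reference [3] argues for a weak attraction, whereas Ref. [5] expects a positive crossing free energy. The theorem allows both signs.

For $w=0$, expanding (4) to first order in $u$ gives

$$\xi=\frac{\pi\rho}{\arctan\dfrac{\sin\pi\rho}{e^\epsilon-\cos\pi\rho}}\left[1+\frac{u\sin\pi\rho}{2\pi(\cosh\epsilon-\cos\pi\rho)}+O(u^2)\right],\qquad\rho=\tan\theta. \tag{13}$$

The prefactor is the known value for one family of non-intersecting lines (see Ref. [6]).

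At $\theta=2.7^\circ$ and $u=0$, Eq. (13) gives $\xi\approx0.14$ for Au and $0.16$ for Pt. Without its elastic terms, the regular-vertex approximation gives $\xi=e^\epsilon-1$ at all miscuts, which is $0.075$ for Au and $0.096$ for Pt. Steric repulsion alone thus nearly doubles $\xi$ for Au, and that approximation misses the effect.

The value $\xi\approx0.4$ obtained for Au in Ref. [3] relies on the elastic cross term that cancels by (2). In the present model, the zero-miscut angle measures $\epsilon$ and the zero-miscut wall length measures $\eta$. The slope in (11) then determines $w$.

## 7 Conclusions

Equations (3) and (4) give the free energy of the step network to all orders in the density and in the contact interaction. The positions and lengths of all vertices fluctuate freely. The regular-vertex entropy, the second-order theory and the constant-weight solution all arise as limits. The solution also shows that, for weak interactions, the faceting instability near (110) ends at a miscut proportional at most to the interaction strength.

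The results have three limitations:

- The model uses staggered columns and omits the elastic repulsion of like steps. That repulsion is expected to change (10) only from third order on, but it need not be small for real Au and Pt.
- For $w=0$ and $\eta$ outside $(\epsilon,4\epsilon]$, the free energy is established only at the densities allowed by (B) or (C).
- Global stability is proved only for weak interactions. At stronger coupling within the range of the theorem, it reduces to the convex envelope of (4).
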